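\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}

\title{On the commuting Hamiltonians and joint eigenfunctions of Razamat's $A_2$ and $A_3$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
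Razamat proposed elliptic kernel identities for analytic difference operators tied to the root systems $A_2$ and $A_3$. Ruijsenaars proved the $A_2$ identities and the hyperbolic limit of the $A_3$ identities, and conjectured that the kernels can be expanded in joint eigenfunctions. We determine the difference operators of every order that satisfy the elliptic identities. They generate a polynomial algebra with two generators for $A_2$ and three for $A_3$. Two of the latter are new, and they make Razamat's $A_3$ system completely integrable. For all positive scale parameters we then construct an orthonormal basis of meromorphic joint eigenfunctions of this algebra and its modular partner. The basis diagonalizes the kernel, and Razamat's Hamiltonians have positive eigenvalues on it. This proves Ruijsenaars' two elliptic conjectures, subject to two amendments that we show to be necessary.
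\end{abstract}

\tableofcontents

\section{Introduction}

A kernel function for an analytic difference operator (A$\De$O) gives rise to an integral operator that formally commutes with it. One may ask which other A$\De$Os share the kernel function, and whether the integral operator leads to a complete set of eigenfunctions for all of them. This paper deals with both questions for the two elliptic kernels that Razamat~\cite{Ra18} obtained from the field theories of~\cite{RaZa18}.

We use multiplicative variables and nomes $p,q\in(0,1)$. The theta function $\theta$ (with nome $p$) and the elliptic gamma function $\Gamma$ are recalled in Appendix~A. The two cases are treated together, with
\be
(N,M)=(3,3)\ \ \mbox{for }A_2,\qquad (N,M)=(4,2)\ \ \mbox{for }A_3 .
\ee
Letting $X_n:=\{x\in(\C^*)^n\mid x_1\cdots x_n=1\}$, the kernel function is
\be
\cS(x,y,z):=\prod_{i,j=1}^N\prod_{m=1}^M\Gamma(\kappa x_iy_jz_m),\qquad \kappa:=(pq)^{1/N},
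\ee
where $x,y\in X_N$ and $z\in X_M$. The kernel identity for a $z$-independent A$\De$O $H$ reads
\be\label{kid}
H(x)\cS(x,y,z)=H(y)\cS(x,y,z).
\ee
Since $\cS$ is symmetric in $p$ and $q$, it implies the same identity for the modular partner of $H$, which is obtained by interchanging $p$ and $q$.

Let $T_i$ denote the map $x_j\mapsto q^{\delta_{ij}-1/N}x_j$ of $X_N$, and also the associated shift operator. Let $\hat x_i$ be the vector $x$ with $x_i$ omitted, and put
\be
f_c(u_1,\ldots,u_{N-1}):=\theta(cu_1/u_2)\cdots\theta(cu_{N-1}/u_1),\qquad
A_i(c):=\frac{f_c(\hat x_i)}{\prod_{j\ne i}\theta(x_i/x_j)}\,T_i .
\ee
We shall be concerned with the operators
\be\label{BC}
B:=\sum_{i=1}^NA_i(\sqrt p),\qquad C:=\sum_{i=1}^NA_i(-1),
\ee
and, for $N=4$ only, with
\be\label{D}
D:=2\sum_{i=1}^4U_i^2-\Big(\sum_{i=1}^4U_i\Big)^2,\qquad U_i:=(-1)^iA_i(1).
\ee
We call them the \emph{generators}. Razamat's $A_2$ Hamiltonians are the operators $\sum_iA_i(c)$, $c\in\C^*$, which are linear combinations of $B$ and $C$. His $A_3$ Hamiltonian is $B$. He also indicated a residue prescription for higher operators, which he expected to commute.

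Ruijsenaars~\cite{Ru20} proved~\eqref{kid} for the $A_2$ Hamiltonians and for the hyperbolic limit of the $A_3$ Hamiltonian. He left the elliptic $A_3$ identity open, and raised the question whether further independent commuting A$\De$Os satisfy the identities. His Conjectures~4.3 and~4.7 assert that $\cS$ has an expansion in an orthonormal basis of meromorphic joint eigenfunctions of Razamat's Hamiltonians and their modular partners, with positive eigenvalues. Assuming expansions of this type, Nazzal, Nedelin and Razamat~\cite{NNR23} computed the ground states to low orders in $p$ and $q$.

Our results hold for all $p,q\in(0,1)$, and they are arranged as follows. In Section~2 we prove~\eqref{kid} for all generators, cf.~Theorem~\ref{Tkid}. The proof counts zeros of theta functions, and it includes a short derivation of Ruijsenaars' $A_2$ theorem.

In Section~3 we show that the generators commute and are algebraically independent. Thus the $A_3$ system, which has three degrees of freedom, is completely integrable. We also show that there are no further solutions: an A$\De$O of any order (in the sense of~\eqref{L}) that satisfies~\eqref{kid} is a polynomial in the generators, cf.~Theorem~\ref{Talg}.

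Section~4 contains the Hilbert space theory. Theorem~\ref{Thil} supplies an orthonormal basis of joint eigenfunctions for all generators and their modular partners, together with their global meromorphic continuation, positivity of the eigenvalues of Razamat's Hamiltonians, and the expansion of $\cS$. Ruijsenaars' two conjectures follow, with two amendments. The integration region must be a full Weyl alcove, and the $A_3$ expansion coefficients must be allowed to have isolated zeros. In Section~5 we prove that neither amendment can be avoided. The hyperbolic conjectures of~\cite{Ru20} are not treated here.

Several ideas in the proofs come from earlier work. Diagonalizing A$\De$Os by means of Hilbert--Schmidt operators is Ruijsenaars' strategy, cf.~\cite{Ru15}. The degeneration of the integral operators at poles in $z$, which lies behind Lemmas~\ref{Lres} and~\ref{Lcomp}, appears in~\cite{GRR13,Ra18}. As an auxiliary step we need the integral operators to commute. For $N=3$ this amounts to an index symmetry predicted in~\cite{RaZa18}. We obtain it from an expansion in $p$ and nondegeneracy at $p=0$, as Rains and Rosengren~\cite{RR25} did for the Ruijsenaars model, building on~\cite{LNS20}.

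\section{The kernel identities}

Let $\cR_k$ be the space of holomorphic functions $F$ on $(\C^*)^{N-1}$ that are symmetric, homogeneous of degree zero, invariant under $u\mapsto u^{-1}$, and satisfy
\be\label{Rk}
F(pu_1,u_2,\ldots,u_{N-1})=\Big(\frac{u_2u_{N-1}}{pu_1^2}\Big)^kF(u).
\ee
By~\eqref{th}, every $f_c$ satisfies~\eqref{Rk} with $k=1$. For $N=3$ all $f_c$ belong to $\cR_1$. For $N=4$ we have $f_{\sqrt p},f_{-1}\in\cR_1$, whereas $f_1$ changes sign under transpositions and under inversion. A permutation $\pi$ therefore maps $U_i$ to ${\rm sgn}(\pi)U_{\pi(i)}$, and all generators are $S_N$-invariant.

By an A$\De$O of \emph{order} $k$ we mean an operator
\be\label{L}
L=\sum_{\nu\in\N^N,\ |\nu|=k}L_\nu(x)T^\nu,\qquad T^\nu:=T_1^{\nu_1}\cdots T_N^{\nu_N},
\ee
with arbitrary meromorphic coefficients on $X_N$. (Here $0\in\N$.) Since $T_1\cdots T_N=1$, it may also be regarded as having order $k+N$. Writing $(u)_n:=\theta(u)\theta(qu)\cdots\theta(q^{n-1}u)$, we define its \emph{symbol} by
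\be
F_L(\hat x_1):=L_{(k,0,\ldots,0)}(x)\prod_{j\ge2}(x_1/x_j)_k .
\ee
The generators $B,C,D$ have orders $1,1,2$ and symbols $f_{\sqrt p},f_{-1},f_1^2$. The symbol of a product of generators is the product of their symbols.

Fixing $k$, we put
\be
\tau_m:=\kappa q^{-k/N}z_m,\qquad \zeta_{jm}:=1/(\tau_my_j).
\ee
Then we have
\be\label{bal}
\tau_1^{N-2}\tau_m\tau_{m'}=pq^{1-k},\qquad m\ge2,\quad m':=M+2-m .
\ee
Dividing $L(x)\cS$ by $\prod_{i,j,m}\Gamma(\tau_mx_iy_j)$, we get
\be\label{Theta}
\Theta_L(x,y):=\sum_\nu L_\nu(x)\prod_{i,j,m}(\tau_mx_iy_j)_{\nu_i}.
\ee
Hence $L$ satisfies~\eqref{kid} if and only if $\Theta_L(x,y)=\Theta_L(y,x)$.

When $x_j=\zeta_{jm}$, all terms with $\nu_j>0$ vanish, both in $\Theta_L(x,y)$ and in $\Theta_L(y,x)$. In particular, on the locus
\be\label{loc}
x_j=\zeta_{j1},\qquad j=2,\ldots,N,
\ee
a single term is left on each side. We claim that on this locus
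\be\label{one}
\Theta_L(x,y)=F_L(\hat x_1)\,\Pi,\qquad \Theta_L(y,x)=F_L(\hat y_1)\,\Pi,
\ee
where
\be
\Pi:=\prod_m(\tau_mx_1y_1)_k\prod_{j,m\ge2}(\tau_mx_1y_j)_k .
\ee
The first formula follows from $\tau_1x_1y_j=x_1/x_j$. For the second one, note that $x_1y_1=\tau_1^{N-1}$. By~\eqref{bal} this gives $(\tau_mx_1y_j)(\tau_{m'}y_1x_j)=pq^{1-k}$ for $j,m\ge2$. Since $(u)_k=(pq^{1-k}/u)_k$, the product $\Pi$ is unchanged when $x$ and $y$ are swapped.

We can now state the first main result.

\begin{theorem}\label{Tkid}
The operators $B$ and $C$ (for $N=3,4$) and $D$ (for $N=4$) satisfy~\eqref{kid}, and so do their modular partners.
\end{theorem}

\begin{corollary}
Razamat's elliptic $A_3$ kernel identities hold.
\end{corollary}

The theorem is proved in the next three lemmas. By continuity we may assume $q^2\notin p^\Z$, and we take $y$ and $z$ generic. A symmetric function $\Psi$ is said to have \emph{level} $\ell$ when
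\be\label{lev}
\Psi(px_1,x_2/p,x_3,\ldots)=\Big(\frac{x_2}{px_1}\Big)^\ell\Psi(x).
\ee
Suppose that $\Psi$ is holomorphic of level $\ell$, and freeze all coordinates except $x_1$ and one other coordinate $x_j$. Unless it vanishes identically, the resulting theta function of $x_j$ has $2\ell$ zeros modulo $p^\Z$. Each zero has a partner, obtained by swapping $x_1$ and $x_j$. Thus \emph{$\ell+1$ zeros force it to vanish}, provided these zeros and their partners are distinct modulo $p^\Z$. In each application below they are constant multiples of distinct monomials in generic variables, so the proviso is met.

\begin{lemma}\label{Llev}
Let $H$ be a generator of order $k$. Then $\Theta_H(x,y)$ and $\Theta_H(y,x)$ are symmetric holomorphic functions of $x\in X_N$ of level $kM$.
\end{lemma}
\begin{proof}
Each term of $\Theta_H(y,x)$ is a multiple of a product of $kM$ functions of the form $\prod_j\theta(cx_j)$, and these have level~1.

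Turning to $\Theta_H(x,y)$, we first let $x$ vary over $(\C^*)^N$ and put $P:=x_1\cdots x_N$. Under $x_l\mapsto px_l$, the coefficient $\alpha_i$ of $A_i(c)$ is multiplied by
\be\label{mult}
(-1)^{N-1}x_i^N/P\quad (l=i),\qquad -P^{M-1}(x_ix_l)^{-M}\quad(l\ne i).
\ee
Since $NM=N+2M$, the function $g_i(x):=\alpha_i(x)\prod_{j,m}\theta(\tau_mx_iy_j)$ is multiplied by
\be
-P^{M-1}(x_ix_l)^{-M}(pq^{1-k}P)^{-M\delta_{il}} .
\ee
For $k=1$ the terms of $\Theta_H(x,y)$ are the $g_i(x)$. For $k=2$ they are $\pm g_i(x)g_j(x^+)$, where $x^+_l:=q^{\delta_{il}}x_l$. When $P=1/p$, the multiplier of each term is therefore $x_l^{-kM}$ times a factor independent of $l$. Applying this with $l=1,2$ at the point $(x_1,x_2/p,x_3,\ldots)$, where $x\in X_N$, we obtain~\eqref{lev} with $\ell=kM$.

The possible poles are simple. By symmetry and quasi-periodicity we need only consider $x_1=x_2$ and, for $D$, also $qx_1=x_2$. A symmetric function cannot have a simple pole along $x_1=x_2$. The terms of $D\cS$ that are singular along $qx_1=x_2$ add up to $U_1(U_1-U_2)\cS$. The function $(U_1-U_2)\cS$ is symmetric in $x_1,x_2$, hence regular along $x_1=x_2$. So this pole is absent as well.
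\end{proof}

We now write $\Psi_H(x):=\Theta_H(x,y)-\Theta_H(y,x)$. This function is invariant under permutations of $y$ and of $z$.

\begin{lemma}\label{Lfirst}
We have $\Psi_B=\Psi_C=0$.
\end{lemma}
\begin{proof}
Fix $x_j=\zeta_{j1}$ for $j\ge3$. When $x_2=\zeta_{21}$, the vector $\hat x_1$ is proportional to $\hat y_1^{-1}$, so $\Psi_H$ vanishes by~\eqref{one}. By symmetry in $y$ it also vanishes for $x_2=\zeta_{11}$. When $x_2=\zeta_{2m}$ with $m\ge2$, we get $x_1=p\zeta_{1m'}$ from~\eqref{bal}, and all terms of $\Psi_H$ vanish. These are $M+1$ zeros, so $\Psi_H$ vanishes for all $x_2$.

For $N=4$ we next keep only $x_4=\zeta_{41}$ fixed. By symmetry in $y$ we then have the $M+1=3$ zeros $x_3=\zeta_{j1}$, $j\le3$. In both cases, therefore, $\Psi_H$ vanishes whenever $x_N=\zeta_{N1}$. By symmetry it vanishes for all $NM$ values $x_N=\zeta_{jm}$, and hence identically.
\end{proof}

\begin{lemma}
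We have $\Psi_D=0$.
\end{lemma}
\begin{proof}
As functions of $u$, the $f_c(u,x_3,x_4)$ lie in one two-dimensional space of theta functions. For generic $w:=x_3/x_4$, the choices $c=\sqrt p$ and $c=-1$ have different zeros and yield a basis. Hence
\be
f_1(u,x_3,x_4)=\beta_1(w)f_{\sqrt p}(u,x_3,x_4)+\beta_2(w)f_{-1}(u,x_3,x_4).
\ee
Swapping $x_3$ and $x_4$ shows that $\beta_i(1/w)=-\beta_i(w)$.

Now fix $x_3=\zeta_{31}$ and $x_4=\zeta_{41}$, so that $y_3/y_4=1/w$. Let $A:=\beta_1(w)B+\beta_2(w)C$, with $w$ treated as a constant. Only the shifts $T_1^2,T_1T_2,T_2^2$ contribute to $\Psi_D$, and the corresponding part of $D$ is $(A_1(1)+A_2(1))^2$. Since $T_1$ and $T_2$ preserve $x_3/x_4$, the coefficients of these three shifts in $D$ and in $A^2=(-A)^2$ agree, both at $x$ and at $y$. Lemma~\ref{Lfirst} gives
\be
A(x)^2\cS=A(x)A(y)\cS=A(y)^2\cS ,
\ee
so $\Psi_D$ vanishes for these values of $x_3,x_4$.

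Next we keep only $x_4=\zeta_{41}$ fixed. By what was just shown and by symmetry, the quotient
\be
\Psi':=\Psi_D\Big/\prod_{i,j=1}^3\theta(\tau_1x_iy_j)
\ee
is holomorphic and symmetric in $x_1,x_2,x_3$, of level $4-3=1$. For $x_2=\zeta_{22}$ and $x_3=\zeta_{32}$ we get $\tau_1x_1y_1=p/q$ from~\eqref{bal}. Since $(p/q)_2=0$, all terms of $\Psi_D$ vanish at this point. The denominator does not, because $\theta(p/q)\ne0$.

With $x_3=\zeta_{32}$ fixed, $\Psi'$ therefore has the two zeros $x_2=\zeta_{22},\zeta_{12}$, so it vanishes. The same holds for $x_3=\zeta_{22}$, whence $\Psi'=0$. By symmetry, the level~4 function $\Psi_D$ vanishes for all eight values $x_4=\zeta_{jm}$, so it is zero.
\end{proof}

\section{The algebra of Hamiltonians}

This section is devoted to the following theorem. For $N=3$, all references to $D$ are to be omitted.

\begin{theorem}\label{Talg}
The generators commute with each other and with their modular partners, and they are algebraically independent. An A$\De$O of order $k$ satisfies~\eqref{kid} if and only if it is a linear combination of the monomials
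\be
B^aC^bD^e,\qquad a+b+2e\in\{k,k-N,k-2N,\ldots\}.
\ee
\end{theorem}

We need two lemmas. The first determines the possible symbols. The second implies that a solution is determined by its symbol, up to an operator of lower order.

\begin{lemma}\label{Lring}
The symbols of the monomials $B^aC^bD^e$ with $a+b+2e=k$ form a basis of $\cR_k$.
\end{lemma}
\begin{proof}
We have $\cR_k=0$ for $k<0$. For $F\in\cR_k$ with $k\ge0$, the restriction $F(u,1,\ldots,1)$ lies in the space~\eqref{even}, whose dimension is at most $k+1$. The restrictions of $f_{\sqrt p}$ and $f_{-1}$ have a nonconstant ratio. Hence the restrictions of $f_{\sqrt p}^af_{-1}^{k-a}$, $0\le a\le k$, are a basis of that space. This settles $N=3$.

For $N=4$ there is a unique combination of these $k+1$ functions that agrees with $F$ on $u_2=u_3$. The difference is symmetric, so it vanishes there to second order. By symmetry and~\eqref{Rk} it is divisible by $f_1^2$, with quotient in $\cR_{k-2}$. The lemma follows by induction.
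\end{proof}

\begin{lemma}\label{Lres}
Let $L$ and $L'$ have order $k$ and satisfy $L(x)\cS=L'(y)\cS$. Then $L$ is $S_N$-invariant. If $F_L=0$, then $L$ has order $k-N$ (and vanishes when $k<N$).
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of $\nu$ for which $L_\nu$ or $L'_\nu$ is nonzero. Take $\nu\in\Sigma$ with $(\nu_2,\ldots,\nu_N)$ minimal in the componentwise order. We claim that
\be\label{claim}
L_\nu\ne0,\qquad L'_\nu\ne0,\qquad \nu_2=\cdots=\nu_N .
\ee
We replace $y$ by the coordinates $\ell_j:=q^{\nu_j}\tau_1x_jy_j$, $j\ge2$. Let $\Lambda$ be the locus where all $\ell_j$ equal~1. It can be parametrized by $(x,z)$ or by $(y,z)$. On $\Lambda$, the quantity $\tau_mx_iy_j$ is a constant multiple of
\be\label{chars}
\frac{z_mx_i}{z_1x_j}\quad(j\ge2),\qquad z_mz_1^{N-1}\frac{x_i}{x_1}\quad(j=1).
\ee
It is constant only for $m=1$ and $i=j\ge2$. Near a generic point of $\Lambda$, both $\cS(T^\mu x,y,z)$ and $\cS(x,T^\mu y,z)$ are therefore equal to $\prod_{j\ge2}\Gamma(q^{\mu_j-\nu_j}\ell_j)$ times a holomorphic function without zeros. If $\mu\in\Sigma$ differs from $\nu$, then $\mu_j>\nu_j$ for some $j\ge2$, and the corresponding factor is regular at $\ell_j=1$. Integrating the identity over small circles around $\ell_j=1$, $j\ge2$, we thus isolate the terms with $\mu=\nu$. After canceling common factors we obtain
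\be\label{resid}
L_\nu(x)\prod_{i\ne j}\prod_m\frac{(\tau_mx_iy_j)_{\nu_i}}{(\tau_mx_iy_j)_{\nu_j}}=L'_\nu(y)\qquad\mbox{on }\Lambda .
\ee
In particular, both coefficients are nonzero.

Suppose $\nu_i>\nu_j$ for some $i,j\ge2$. The factor in~\eqref{resid} with indices $(i,j,2)$ then vanishes along an irreducible hypersurface on which $z_2x_i/(z_1x_j)$ is constant. Each of the other monomials~\eqref{chars} occurring in~\eqref{resid} is multiplicatively independent of this one, so the zero is not canceled. But the hypersurface projects onto all $x$ and onto all $y$. Hence $L_\nu(x)$ and $L'_\nu(y)$ are finite and nonzero at its generic point. This contradiction proves~\eqref{claim}.

Applying~\eqref{claim} with $L'=0$, we see that $L(x)\cS=0$ implies $L=0$. Since $\cS$ is symmetric in $x$ and in $y$, it follows that $L$ and $L'$ are $S_N$-invariant. If $F_L=0$, then~\eqref{claim} shows that every minimal $\nu$ has $\nu_2=\cdots=\nu_N\ge1$. Thus all $\mu\in\Sigma$ satisfy $\mu_j\ge1$ for $j\ge2$, and by symmetry also for $j=1$. We can then remove the factor $T_1\cdots T_N=1$.
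\end{proof}

\begin{proof}[Proof of Theorem~\ref{Talg}]
For generators $H,H'$, Theorem~\ref{Tkid} gives
\be\label{anti}
H(x)H'(x)\cS=H(x)H'(y)\cS=H'(y)H(y)\cS .
\ee
So $L:=[H,H']$ satisfies $L(x)\cS=-L(y)\cS$. For $H\ne H'$ it has order less than $N$ and symbol zero, and Lemma~\ref{Lres} yields $L=0$. As in~\eqref{anti}, all polynomials in the generators now satisfy~\eqref{kid}.

The multipliers~\eqref{mult} do not depend on $p$ or $c$, and they are symmetric in $i$ and $l$. Therefore each $A_i(c)$ commutes with the modular partner of each $A_l(c')$. This proves commutativity with the modular partners.

Monomials whose orders differ modulo $N$ involve disjoint sets of shifts. An algebraic relation would thus give one in which all orders are congruent. The symbol of its top order part would vanish, contradicting Lemma~\ref{Lring}.

Finally, let $L$ have order $k$ and satisfy~\eqref{kid}. We show that $F_L\in\cR_k$. It is symmetric by Lemma~\ref{Lres}. From~\eqref{one} we get $F_L(u)=F_L(\tau_1^{-1}u^{-1})$ for arbitrary $\tau_1$, so $F_L$ is homogeneous of degree zero and invariant under inversion.

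By~\eqref{Theta}, the poles of $\Theta_L(x,y)$ depend on $x$ alone, and those of $\Theta_L(y,x)$ on $y$ alone. The two functions are equal, so they are holomorphic. Parametrizing~\eqref{loc} by $(x,z)$, for every $x$ there is a $z$ with $\Pi\ne0$. Hence $F_L$ is holomorphic by~\eqref{one}.

As at the start of the proof of Lemma~\ref{Llev}, $\Theta_L(y,x)$ has level $kM$ in $x$. By symmetry it also has this level in $y$, and the same is true of $\Theta_{B^k}$. Their ratio is therefore invariant under
\[
(x_1,x_2,y_1,y_2)\mapsto(x_1/p,\,px_2,\,py_1,\,y_2/p).
\]
This map preserves the locus~\eqref{loc}, on which the ratio equals $F_L/f_{\sqrt p}^k$. So $F_L$ satisfies~\eqref{Rk}.

By Lemma~\ref{Lring} we can now subtract from $L$ a polynomial in the generators that has order $k$ and the same symbol. By Lemma~\ref{Lres} the difference has order $k-N$, and induction completes the proof.
\end{proof}

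\section{Hilbert space aspects}

\subsection{The eigenfunction expansions}

Let $\T_n$ be the compact torus in $X_n$, let $\T:=\T_N$, and let $dx$ be normalized Haar measure on $\T$. With $\tilde\theta$ denoting the theta function with nome $q$, the weight function is
\be
W(x):=\prod_{i\ne j}\frac1{\Gamma(x_i/x_j)}=\prod_{i<j}\theta(x_i/x_j)\tilde\theta(x_j/x_i).
\ee
On $\T$ it equals $|\De(x)|^2$ times a positive real-analytic function, where $\De(x):=\prod_{i<j}(x_i-x_j)$. Let $\cH$ be the space of symmetric functions in $L^2(\T,Wdx)$. Its inner product is $\langle\phi,\psi\rangle=(\phi^*,\psi)$, where
\be
(\phi,\psi):=\int_\T\phi(x^{-1})\psi(x)W(x)\,dx,\qquad \phi^*(x):=\overline{\phi(\bar x)} .
\ee
The Schur functions $\chi_\lambda$ with $\lambda_N=0$ are an orthonormal basis for the equivalent norm defined by $|\De|^2dx/N!$. We write $\psi=\sum_\lambda\psi_\lambda\chi_\lambda$.

Next, we introduce the domains
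\be
\Omega:=\{x\in X_N\mid |\kappa x_j|<1\ \ \forall j\},\qquad Z:=\{z\in X_M\mid|\kappa z_m|<1\ \ \forall m\},
\ee
the space $\cO$ of symmetric holomorphic functions on $\Omega$, and the operators
\be
(I(z)\psi)(x):=(\cS(x,\cdot,z),\psi),\qquad z\in Z.
\ee
These are Hilbert--Schmidt operators on $\cH$ that depend holomorphically on $z$. For $z\in\T_M$ they map $\cH$ into $\cO$. Finally, for $f\in\cR_1$ we let $A[f]$ be the linear combination of $B$ and $C$ with symbol $f$.

\begin{theorem}\label{Thil}
For all $p,q\in(0,1)$ there is an orthonormal basis $J_n$, $n\in\N$, of $\cH$ with the following properties.

(i) Each $J_n$ belongs to $\cO$, extends meromorphically to $X_N$, and satisfies $J_n^*=J_n$.

(ii) Each $J_n$ is an eigenfunction of all generators and their modular partners, with real eigenvalues.

(iii) Let $f\in\cR_1$ be nonzero, and nonnegative when all $|u_j|=1$. Then $A[f]$ is essentially self-adjoint on $\cO$ and its eigenvalues are positive. The eigenvalues of $B$ tend to infinity. The same holds for the modular partners.

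(iv) There are holomorphic functions $c_n\not\equiv0$ on $Z$ such that, for every $z\in Z$, we have $\sum_n|c_n(z)|^{1/2}<\infty$ and
\be\label{exp}
\cS(x,y,z)=\sum_{n=0}^\infty c_n(z)J_n(x)J_n(y),
\ee
absolutely and uniformly for $x,y\in\T$. For $N=3$ we have $c_n=\gamma_nJ_n$ with $\gamma_n>0$.
\end{theorem}

The symbols of Razamat's Hamiltonians are nonnegative for the parameters considered in~\cite{Ru20}. The dictionary in Appendix~A therefore gives the following.

\begin{corollary}\label{Cconj}
Let the region $G_{N-1}$ in~\cite{Ru20} be taken to be the Weyl alcove
\be\label{alc}
v_N<\cdots<v_1<v_N+\pi/r,\qquad v_1+\cdots+v_N=0 .
\ee
Then Conjecture~4.3 of~\cite{Ru20} holds. Conjecture~4.7 holds as well, provided its assertion $c_n(d)\ne0$ is made only for $d$ outside a countable set.
\end{corollary}

The proof of the theorem occupies the rest of this section. We keep $q$ fixed, and in several steps we allow complex $p$ by setting
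\be
p=s^{12},\qquad\sqrt p=s^6,\qquad\kappa=s^{12/N}q^{1/N},\qquad|s|<1 .
\ee
The kernel identities and commutation relations persist by analytic continuation. By~\eqref{Gk}, the functions $\cS$ and $W$ on the compact tori are holomorphic in $s$, and their Taylor coefficients at $s=0$ are Laurent polynomials.

\subsection{The integral operators}

The first lemma gives a precise form to the formal self-adjointness and positivity noted in~\cite{Ra18,Ru20}, and extends the former to $D$.

\begin{lemma}\label{Lsym}
Let $0<|s|<1$ and let $H$ be a generator. If $H=D$, assume $|p|<q^3$. For $\phi,\psi\in\cO$ and $z\in\T_M$, the function $H\psi$ is holomorphic near $\T$, and
\be\label{sym}
(\phi,H\psi)=(H\phi,\psi),\qquad HI(z)\psi=I(z)H\psi .
\ee
For $s\in(0,1)$ we also have
\be\label{pos}
\langle\psi,A[f]\psi\rangle=N\int_\T|\psi(T_1^{1/2}x)|^2f(\hat x_1)W(\hat x_1)\prod_{j\ge2}\tilde\theta(\sqrt q\,x_j/x_1)\,dx,
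\ee
where $W(\hat x_1)$ consists of the factors of $W$ not involving $x_1$.
\end{lemma}
\begin{proof}
The only possible poles of $H\psi$ on $\T$ are simple ones along $x_i=x_j$. They are absent by symmetry.

Let $\alpha T^\nu$ be one of the terms $A_i(c)$ or $U_iU_j$. We claim that $\alpha W$ is holomorphic near the tori $T^{-t\nu}\T$, $0\le t\le1$. For $A_1(c)$ this is clear from
\be\label{aW}
\alpha W=f_c(\hat x_1)W(\hat x_1)\prod_{j\ge2}\tilde\theta(x_j/x_1).
\ee
For $U_1U_2$, the only denominator not canceled by $W$ is $\theta(x_2/(qx_1))$, and $|x_2/x_1|=1$ on these tori. For $U_1^2$ the remaining denominators are $\theta(qx_1/x_j)$, with $q\le|qx_1/x_j|\le1/q$. Their only zero in this range is canceled by $\tilde\theta(x_j/x_1)$. This proves the claim.

We may therefore move the contour to $T^{-\nu}\T$ and substitute $x\mapsto(T^\nu x)^{-1}$. This gives
\be
(\phi,\alpha T^\nu\psi)=((\alpha T^\nu)^{\rm t}\phi,\psi),\qquad(\alpha T^\nu)^{\rm t}:=W^{-1}T^\nu W\alpha(x^{-1}).
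\ee
This transposition reverses products. By~\eqref{aW} and $\tilde\theta(q/u)=\tilde\theta(u)$, it fixes $A_i(\sqrt p)$ and $A_i(-1)$ and sends $U_i$ to $-U_i$. The first identity in~\eqref{sym} follows. The second follows from the first and Theorem~\ref{Tkid}, upon taking $\phi=\cS(x,\cdot,z)$ with $x\in\T$.

Finally, the $N$ terms of $A[f]$ contribute equally to $(\psi^*,A[f]\psi)$. Moving the contour for the first term to $T_1^{-1/2}\T$ and using~\eqref{aW}, we obtain~\eqref{pos}.
\end{proof}

Let $H^0$ denote the generator $H$ at $s=0$, where $\theta(u)=1-u$ and $f_{\sqrt p}=1$. The operator $B^0$ is the $q$-Whittaker specialization of Macdonald's first operator, and its spectrum is highly degenerate. The other generators remove this degeneracy.

\begin{lemma}\label{Lzero}
The joint eigenspaces of the operators $H^0$ in the space of symmetric Laurent polynomials on $X_N$ are one-dimensional.
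\end{lemma}
\begin{proof}
The $H^0$ commute with $x\mapsto e^{2\pi i/N}x$, so we first consider a joint eigenfunction $\psi\ne0$ that is also an eigenfunction of this map. It is the restriction of a homogeneous symmetric polynomial on $\C^N$ that is not divisible by $x_1\cdots x_N$. If its degree is $m$, then $T_i$ acts as $q^{-m/N}t_i$, where $t_i$ replaces $x_i$ by $qx_i$.

The coefficients of the $H^0$ are regular at $x_N=0$, and only the last term of $B^0$ survives there. Hence the eigenvalue of $B^0$ is $q^{-m/N}$. It follows that all nonzero elements of a joint eigenspace are of the above form, with the same $m$. It now suffices to show that $x_1^m$ occurs in each of them.

Write $\psi|_{x_N=0}=x_1^n\varphi+O(x_1^{n-1})$, with $\varphi\ne0$ a polynomial in $x_2,\ldots,x_{N-1}$. For $N=3$, the coefficient of $x_1^{n+1}$ in the eigenvalue equation for $C^0$ gives $(1-t_2)\varphi=0$.

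For $N=4$ and $x_4=0$, the coefficients of $C^0$ and $U_i^0$ are $O(x_1)$ as $x_1\to\infty$. Omitting the factor $q^{-m/4}x_1$, the leading parts of $C^0,U_1^0,U_2^0,U_3^0,U_4^0$ are, respectively,
\be
b_2+b_3+\frac1{x_2}+\frac1{x_3},\qquad0,\qquad b_2,\qquad-b_3,\qquad\frac1{x_3}-\frac1{x_2},
\ee
where
\be
b_2:=\frac{x_3}{x_2(x_2-x_3)}\,t_2,\qquad b_3:=\frac{x_2}{x_3(x_3-x_2)}\,t_3 .
\ee
The leading part of $(C^0)^2-D^0$ is thus $4(x_2x_3)^{-1}(1+x_2b_2+x_3b_3)$. The coefficients of $x_1^{n+1}$ and $x_1^{n+2}$ in the respective eigenvalue equations now give
\be
b_2\varphi+b_3\varphi=-(x_2^{-1}+x_3^{-1})\varphi,\qquad x_2b_2\varphi+x_3b_3\varphi=-\varphi .
\ee
Solving this linear system, we find $t_2\varphi=t_3\varphi=\varphi$. In both cases $\varphi$ is constant, so $n=m$.
\end{proof}

\begin{lemma}\label{Lcomm}
For $|s|<1$ and $z,z'\in\T_M$ we have $[I(z),I(z')]=0$.
\end{lemma}
\begin{proof}
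The commutator has the kernel
\be
K(x,y):=(\cS(x,\cdot,z),\cS(\cdot,y,z'))-(\cS(x,\cdot,z'),\cS(\cdot,y,z)),
\ee
which is odd under $x\leftrightarrow y$. For small $s$, Lemma~\ref{Lsym} and Theorem~\ref{Tkid} give $H(x)K=H(y)K$ for all generators. Suppose $K\ne0$, and let $K_0$ be its first nonzero Taylor coefficient in $s$. This Laurent polynomial satisfies $H^0(x)K_0=H^0(y)K_0$. The span $V$ of the functions $K_0(\cdot,y)$ is therefore finite-dimensional and invariant under the commuting operators $H^0$. Moreover, $K_0\in V\otimes V$.

By Lemma~\ref{Lzero}, the joint eigenvectors in $V$ fill finitely many lines. Choose a linear functional $\ell$ on $V$ that vanishes on none of them. As $P$ runs over the polynomials in the $H^0$, the functionals $\ell P$ span the dual of $V$, since their common kernel is an invariant subspace without joint eigenvectors. Now
\be
(\ell P\otimes\ell P')K_0=(\ell\otimes\ell PP')K_0=(\ell P'\otimes\ell P)K_0 .
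\ee
So $K_0$ is even under $x\leftrightarrow y$, a contradiction.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $s\in(0,1)$. If $\psi\in\cH$ satisfies $I(z)\psi=0$ for all $z\in Z$, then $\psi=0$.
\end{lemma}
\begin{proof}
Take $\kappa z_1=t$ with $t<1$ close to~1, and take the other $z_m$ positive and equal. Then $\kappa z_m\to\sqrt{pq}$ for $m\ge2$ as $t\uparrow1$, so $z\in Z$. We can write
\be
\cS(x,y^{-1},z)W(y)=Q_t(x,y)\,\frac{|\De(y)|^2}{N!\prod_{i,j}(1-tx_i/y_j)},
\ee
where $Q_t(x,y)$ is symmetric in $x$ and in $y$, and is holomorphic without zeros for $(t,x,y)$ near $\{1\}\times\T\times\T$. In the expansion $Q_t=\sum_\lambda\chi_\lambda(x)e_{\lambda,t}(y)$, the coefficients therefore decay exponentially in $|\lambda|$, uniformly in $t$ and $y$.

On $\T$, the Cauchy identity reads
\be
(1-t^N)\prod_{i,j}(1-tx_i/y_j)^{-1}=\sum_{\lambda_N=0}t^{|\lambda|}\chi_\lambda(x)\overline{\chi_\lambda(y)} .
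\ee
This is the kernel of the operator $P_t:\chi_\lambda\mapsto t^{|\lambda|}\chi_\lambda$, which is uniformly bounded and tends strongly to the identity. Consequently,
\be
(1-t^N)I(z)\psi=\sum_\lambda\chi_\lambda P_t(e_{\lambda,t}\psi)\longrightarrow Q_1(x,x)\psi(x)
\ee
in $\cH$ as $t\uparrow1$. The lemma follows.
\end{proof}

\subsection{Meromorphic continuation}

For small $p$ we continue functions by means of the difference operators. The three circles theorem then transfers the result to all $p$. We call a holomorphic function on $X_N\times\{|s|<1\}$ \emph{admissible} if there is no $s\in(0,1)$ for which it vanishes identically in $x$. Products, shifts and permutations of admissible functions are admissible.

\begin{lemma}\label{Lred}
Let $\nu\in\N^N$ satisfy $|\nu|=N-2$ and $\nu_1=0$. Then there is an identity
\be\label{red}
h\,T^\nu=\sum_H\ \sum_{|\mu|=N-2-{\rm ord}H}h_{H,\mu}T^\mu H+\sum_{|\mu|=N-2,\ \mu_1>0}h_\mu T^\mu,
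\ee
where $H$ runs over the generators, all coefficients are holomorphic in $(x,s)$, and $h$ is admissible.
\end{lemma}
\begin{proof}
Consider the coefficients, in the operators $T^\mu H$ of order $N-2$, of the shifts not containing $T_1$. By Cramer's rule and clearing of theta denominators, it suffices to select a square matrix of these coefficients, involving all such shifts, whose determinant is a nonzero function of $x$ for each $p\in(0,1)$.

For $N=3$ we take the rows $B,C$ and the columns $T_2,T_3$. The determinant is nonzero because $f_{\sqrt p}/f_{-1}$ is not constant.

For $N=4$ we order the rows and columns as follows:
\[
\begin{array}{lcccccc}
\mbox{rows:}&T_2B&T_2C&T_4C&T_3C&T_4B&D\\
\mbox{columns:}&T_2T_4&T_2T_3&T_3T_4&T_3^2&T_4^2&T_2^2
\end{array}
\]
We multiply the fifth column by $\theta(qx_4/x_1)$. Then we set $x_3=-x_1$ and $x_4=\sqrt p\,x_1$, keeping $x_2/x_1$ generic. All entries stay finite. The function $f_{-1}$ vanishes when $x_1,x_3$ are among its arguments, and $f_{\sqrt p}$ vanishes when $x_1,x_4$ are. Hence the matrix is lower triangular. The numerators on its diagonal are
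\begin{gather*}
f_{\sqrt p}(x_1,qx_2,x_3),\quad f_{-1}(x_1,qx_2,x_4),\quad f_{-1}(x_1,x_2,qx_4),\\
f_{-1}(x_1,x_2,x_4),\quad f_{\sqrt p}(x_1,x_2,x_3),\quad f_1(x_1,x_3,x_4)^2,
\end{gather*}
and none of them vanishes.
\end{proof}

In the next two lemmas we fix $z\in\T_M$ and write $I:=I(z)$.

\begin{lemma}\label{Lcont}
There are admissible functions $\cN_k$, $k\in\N$, with the following property. Given $R>1$ and $\sigma<1$, for all sufficiently large $k$ and all continuous symmetric $g$ on $\T$, the function $\cN_kI^{k+1}g$ extends holomorphically to
\be\label{big}
\{(x,s)\mid R^{-1}<|x_j|<R\ \ \forall j,\ \ |s|<\sigma\}.
\ee
The extension is bounded by $\sup|g|$ times a constant independent of $g$.
\end{lemma}
\begin{proof}
We first work on a circle $|s|=s_0$ on which $|p|<q^3$. Choose $\rho$ with $1/q<\rho<1/|\kappa|$, and put
\be
\Omega_k:=\{x\in X_N\mid|x_1|<\rho q^{-k/N},\ \ |x_j|<\rho\ \ (j\ge2)\}.
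\ee
We construct symmetric admissible functions $\cN_k$ such that $\cN_kI^{k+1}g$ extends holomorphically to $\Omega_k$ and is $O(\sup|g|)$ there, uniformly for $|s|=s_0$. We can take $\cN_0=1$.

Assume that $\cN_k$ has been found, and let $\psi:=I^{k+2}g$. By Lemma~\ref{Lsym} we have $H\psi=I^{k+1}(HIg)$, and $HI$ is bounded in the supremum norm. So the induction hypothesis applies to $\psi$ and to each $H\psi$. For $\nu$ as in Lemma~\ref{Lred}, let $\Omega^\nu$ be the part of $\Omega_{k+1}$ where $|x_j|<\rho q^{\nu_j}$ for $j\ge2$. We apply~\eqref{red} to $\psi$ and evaluate at $T^{-\nu}x$. This expresses $h(T^{-\nu}x)\psi(x)$ through values of $\psi$ and $H\psi$ at the points $T^{\mu-\nu}x$, whose coordinates are
\be
q^{\mu_j-\nu_j+(N-2-|\mu|)/N}x_j .
\ee
For $j=1$ the exponent is at least $1/N$, and for $j\ge2$ it is at least $-\nu_j$. For $x\in\Omega^\nu$ these points thus lie in $\Omega_k$. We obtain a meromorphic function on $\Omega^\nu$ that agrees with $\psi$ near $T^\nu\T$.

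These extensions fit together. Indeed, all domains involved are logarithmically convex Reinhardt domains, so their intersections are connected, and $\Omega^\nu\cap\Omega^{\nu'}$ meets $\Omega_k$ because $\rho^Nq^{2(N-2)}>1$. The domains also cover $\Omega_{k+1}$. To see this, note that a point of $\Omega_{k+1}\setminus\Omega_k$ satisfies
\be
\prod_{j\ge2}(|x_j|/\rho)\le\rho^{-N}<q^N,
\ee
whereas for a point of $\Omega_{k+1}$ outside all $\Omega^\nu$ this product is at least $q^2$ when $N=3$, and at least $q^4$ when $N=4$. The induction step is completed by taking for $\cN_{k+1}$ the product of all permutations of the functions $\cN_k(x)$, $h(T^{-\nu}x)$ and $\cN_k(T^{\mu-\nu}x)$ that occur.

Now expand $\cN_kI^{k+1}g=\sum_\alpha u_\alpha(s)x^\alpha$ on $\T$, with $\alpha\in\Z^N/\Z(1,\ldots,1)$, and put $\|\alpha\|:=\max_j\alpha_j-\min_j\alpha_j$. We may assume $\sup|g|\le1$. The $u_\alpha$ are holomorphic for $|s|<1$ and uniformly bounded on smaller discs. The domain $\Omega_k$ contains the torus $|x_1|=q^{-k/N}$, $|x_2|=\cdots=|x_N|$. Cauchy's estimate on this torus, combined with symmetry, gives
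\be
|u_\alpha(s)|\le{\rm const}\cdot q^{k\|\alpha\|/12},\qquad|s|=s_0 .
\ee
By the maximum principle and the three circles theorem, there is an $\omega>0$, depending only on $s_0$ and $\sigma$, such that
\be
|u_\alpha(s)|\le{\rm const}\cdot q^{\omega k\|\alpha\|/12},\qquad|s|\le\sigma .
\ee
The series therefore converges uniformly on~\eqref{big} as soon as $q^{\omega k/12}R^N<1$.
\end{proof}

For general $p$ the shifts in $D$ lead out of $\Omega$, so Lemma~\ref{Lsym} is not available. The next lemma replaces it.

\begin{lemma}\label{LD}
Let $N=4$ and $s\in(0,1)$. For large $k$, the operator $DI^{k+2}$ is an integral operator whose kernel is holomorphic near $\T\times\T$. It is symmetric with respect to $(\cdot,\cdot)$ and commutes with $I(z')$ for all $z'\in\T_M$.
\end{lemma}
\begin{proof}
Choose $\sigma$ larger than the given value of $s$, and then let $s$ vary over the disc $|s|<\sigma$. The kernel of $I^{k+2}$ is $K(x,y):=(I^{k+1}\cS(\cdot,y,z))(x)$, and it is even under $x\leftrightarrow y$. Take $R>q^{-2}$ and $k$ as in Lemma~\ref{Lcont}. Then $D(x)K$ is meromorphic for $x,y$ near $\T$ and $|s|<\sigma$, with an admissible denominator $\cN(x,s)$. Likewise, $D(y)K$ has the denominator $\cN(y,s)$.

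By Lemma~\ref{Lsym} and Theorem~\ref{Tkid}, these two functions agree for small $s$, and hence for all $s$. Let $E$ be the set of $s$ for which $\cN(\cdot,s)\equiv0$. It is discrete and disjoint from $(0,1)$. Away from $E$, the common zeros of $\cN(x,s)$ and $\cN(y,s)$ have codimension two, so $D(x)K=D(y)K$ is holomorphic there. This gives the first two assertions. The commutator with $I(z')$ is holomorphic for $s\notin E$, and it vanishes for small $s$ by Lemmas~\ref{Lsym} and~\ref{Lcomm}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thil}]
We return to $s\in(0,1)$. A holomorphic function on $Z$ is determined by its values on $\T_M$, so by Lemma~\ref{Lcomm} all $I(z)$, $z\in Z$, commute. They are compact, and the adjoint of $I(z)$ is $I(\bar z)$. By Lemma~\ref{Lcomp} and the spectral theorem, $\cH$ is an orthogonal sum of finite-dimensional joint eigenspaces $V$. On each of them $I(z)$ acts as a holomorphic function $c(z)\not\equiv0$, with $c(\bar z)=\overline{c(z)}$. Since $(I(z)\psi)^*=I(\bar z)\psi^*$, we have $V^*=V$.

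Choose $z\in\T_M$ with $c(z)\ne0$. Every $\psi\in V$ satisfies $\psi=c(z)^{-k}I(z)^k\psi$ for all $k$. Hence it belongs to $\cO$, and by Lemma~\ref{Lcont} it extends meromorphically to $X_N$.

By Lemmas~\ref{Lsym} and~\ref{LD}, the generators map $V$ into itself and are symmetric on it with respect to $(\cdot,\cdot)$. The same holds for the modular partners, because $V$ and $W$ are unchanged when $p$ and $q$ are swapped. All of these operators commute with each other by Theorem~\ref{Talg}, and they commute with $\psi\mapsto\psi^*$. They are thus commuting symmetric operators on the Euclidean space $\{\psi\in V\mid\psi^*=\psi\}$. Diagonalizing them in each $V$, we obtain a basis satisfying (i) and (ii).

In (iii), the operator $A[f]$ is symmetric on $\cO$ and has an orthonormal basis of eigenvectors in $\cO$, so it is essentially self-adjoint. The factors $\tilde\theta(\sqrt q\,x_j/x_1)$ are positive on $\T$, so~\eqref{pos} shows that its eigenvalues are positive. Since $f_{\sqrt p}$ is strictly positive on the torus, we also get
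\be
\langle\psi,B\psi\rangle\ge\epsilon\int_\T|(\De\psi)(T_1^{1/2}x)|^2dx\ge\epsilon\sum_\lambda q^{-|\lambda|/N}|\psi_\lambda|^2,\qquad\psi\in\cO,
\ee
for some $\epsilon>0$. In the last step we kept only monomials of $\De\chi_\lambda$ that do not contain $x_1$. A set on which the left-hand side is bounded is therefore precompact in $\cH$. Hence the eigenvalues of $B$ tend to infinity.

For (iv), let $I(z)J_n=c_n(z)J_n$ and fix $z\in Z$. Since $\overline{J_n(y)}=J_n(y^{-1})$ on $\T$, the expansion~\eqref{exp} holds in the $L^2$ sense. The kernel is holomorphic near $\T\times\T$, so for some $\eta>0$ we have
\be
|(I(z)\psi)_\lambda|\le{\rm const}\cdot e^{-\eta|\lambda|}\|\psi\| .
\ee
Thus $I(z)$ is the product of the diagonal operator $\chi_\lambda\mapsto e^{-\eta|\lambda|/2}\chi_\lambda$ and a bounded operator. Its singular values $|c_n(z)|$ therefore satisfy $\sum_n|c_n(z)|^{1/2}<\infty$. When $c_n(z)\ne0$, the same estimate gives
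\be
|(J_n)_\lambda|\le{\rm const}\cdot\min\big(1,e^{-\eta|\lambda|}/|c_n(z)|\big)\le{\rm const}\cdot|c_n(z)|^{-1/4}e^{-\eta|\lambda|/4}.
\ee
The $\chi_\lambda$ are polynomially bounded on $\T$, so $\sup_\T|J_n|\le{\rm const}\cdot|c_n(z)|^{-1/4}$. This proves absolute and uniform convergence.

Finally, for $N=3$ the kernel is symmetric in $x$ and $z$, so that $c_n(z)J_n(x)=c_n(x)J_n(z)$. Hence $c_n=\gamma_nJ_n$ with $\gamma_n$ real and nonzero. Changing the sign of $J_n$ if necessary, we get $\gamma_n>0$.
\end{proof}

\section{Further developments}

We now show that both amendments in Corollary~\ref{Cconj} are needed. Conjecture~4.7 of~\cite{Ru20} asserts that no coefficient $c_n(d)$ has a zero in the strip corresponding to $Z$. This fails for every choice of basis.

\begin{proposition}
Let $N=4$ and $z=(i,-i)$, that is, $d=\pi/4r$. In any expansion~\eqref{exp} with an orthonormal basis, infinitely many $c_n(z)$ vanish.
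\end{proposition}
\begin{proof}
For this $z$ we have $\cS(x,-y,z)=\cS(x,y,z)$, and also $W(-y)=W(y)$. So $I(z)$ annihilates the infinite-dimensional space of $\psi\in\cH$ with $\psi(-y)=-\psi(y)$.
\end{proof}

The region $G_{N-1}$ is defined in~\cite{Ru20} by
\be\label{lit}
-\pi/2r\le v_N<\cdots<v_1<\pi/2r,\qquad v_1+\cdots+v_N=0 .
\ee
If the sum constraint is read modulo $\pi/r$, this is a fundamental domain for $S_N$ on $\T$, equivalent to~\eqref{alc}. If it is read literally, the $S_N$-orbit $\cG\subset\T$ of the region misses a neighborhood of $e^{2\pi i/N}(1,\ldots,1)$.

\begin{proposition}
With the literal reading of~\eqref{lit}, and with the expansions understood in the $L^2$ sense, Conjectures~4.3 and~4.7 of~\cite{Ru20} fail.
\end{proposition}
\begin{proof}
Let $J$ be one of the conjectured basis functions. Integrating the expansion against $\overline{J}$ shows that $J$ extends to an element of $\cO$, and that $I(z)(1_\cG J)=c(z)J$ for $z$ in a nonempty open subset of $\T_M$. With $J_n$ the basis of Theorem~\ref{Thil}, we obtain
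\be
c_n(z)\langle J_n,1_\cG J\rangle=c(z)\langle J_n,J\rangle .
\ee
Since $J$ is an eigenfunction of $B$, Theorem~\ref{Thil}(iii) shows that $\langle J_n,J\rangle=0$ for all but finitely many $n$. No $c_n$ vanishes on an open subset of $\T_M$, so $1_\cG J$ is a finite linear combination of the $J_n$. It is therefore real-analytic. As it vanishes on an open set, we get $J=0$, a contradiction.
\end{proof}

For $N=3$, the relation $c_n=\gamma_nJ_n$ shows that the operators $I(z)$ have simple joint spectrum. The basis of Theorem~\ref{Thil} is then unique up to ordering. We have not determined whether, for all $p$ and $q$, the eigenvalues of the difference operators alone distinguish the $J_n$. The hyperbolic Conjectures~4.5 and~4.8 of~\cite{Ru20} also lie beyond our arguments, which rely on the compactness of $\T$.

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\addcontentsline{toc}{section}{Appendix A. Theta and gamma functions}
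\section*{Appendix A. Theta and gamma functions}

The theta function with nome $p$ is
\be\label{th}
\theta(u):=\prod_{n\ge0}(1-p^nu)(1-p^{n+1}/u),\qquad\theta(pu)=\theta(1/u)=-u^{-1}\theta(u).
\ee
Its zeros are simple and form the set $p^\Z$. Replacing $p$ by $q$ gives $\tilde\theta$. The elliptic gamma function~\cite{Ru97} is
\be
\Gamma(u):=\prod_{m,n\ge0}\frac{1-p^{m+1}q^{n+1}/u}{1-p^mq^nu},\qquad\Gamma(qu)=\theta(u)\Gamma(u).
\ee
It is holomorphic for $0<|u|<1$, has a simple pole at $u=1$, and has no zeros for $|u|>|pq|$. Since $\kappa^N=pq$, we have
\be\label{Gk}
\Gamma(\kappa u)=\prod_{m,n\ge0}\frac{1-p^mq^n\kappa^{N-1}/u}{1-p^mq^n\kappa u}.
\ee

We use the following standard facts. For $c\ne0$ and $n\ge1$, the holomorphic functions on $\C^*$ with $g(pu)=cu^{-n}g(u)$ form a space of dimension $n$. Its nonzero elements have $n$ zeros modulo $p^\Z$. For $n<0$ there are no nonzero solutions. The space defined by
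\be\label{even}
g(pu)=(pu^2)^{-k}g(u),\qquad g(1/u)=g(u),
\ee
has dimension at most $k+1$, because the Laurent coefficients satisfy $g_{n+2k}=p^{n+k}g_n$ and $g_{-n}=g_n$.

The additive variables of~\cite{Ru20} are related to ours by
\be
p=e^{-2ra_+},\qquad q=e^{-2ra_-},\qquad x_j=e^{2irv_j},\qquad y_j=e^{2irw_j}.
\ee
The third vector is exponentiated in the same way for $N=3$, and $z=(e^{2ird},e^{-2ird})$ for $N=4$. The building blocks of~\cite{Ru20} become
\be
G(v)=\Gamma(\sqrt{pq}\,e^{2irv}),\quad R_+(v)=\theta(\sqrt p\,e^{2irv}),\quad R_+(v-ia_+/2)=\theta(e^{2irv}).
\ee
Consequently the kernels $\cS_2,\cS_3$ and the weight functions of~\cite{Ru20} equal our $\cS$ and $W$, and
\be
A_{2,+}(\mu;v)=A[f_c]\ \ \mbox{with }c=\sqrt p\,e^{2ir\mu},\qquad A_{3,+}(v)=B .
\ee
The first symbol has the form $R_+(v+\mu)R_+(v-\mu)$, which is nonnegative for real $v$ when $\mu\in\R\cup i\R$. The strip $|{\rm Im}\,d|<(a_++a_-)/4$ corresponds to $Z$, and the condition $J(-v)=\overline{J(\bar v)}$ corresponds to $J^*=J$. For symmetric functions, integration over $\T$ and Lebesgue integration over~\eqref{alc} differ by a positive constant, which only rescales $J_n$ and $c_n$.

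\end{document}
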